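\documentclass[a4paper]{amsproc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hyphens]{url}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\bias}{bias}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Pgotic}{\mathfrak{P}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Fbar}{\overline{\F}_p}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

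\title{On polynomials in singular moduli that are $S$-units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Only finitely many singular moduli are $S$-units when $S$ is a finite set of primes. We study the same problem for the values $F(j_1,\dots,j_n)$ of an integer polynomial at singular moduli with distinct CM fields. Assume that the leading form of $F$ is not a diagonal form plus a small number of products; this holds for the generic polynomial of any degree $d\geq 2$ in sufficiently many variables. We prove that the norm of $F(j_1,\dots,j_n)$ is divisible by every large prime which is inert in all the CM orders, up to the square root of the smallest discriminant. This gives finiteness theorems for $S$-integral special points with respect to non-special hypersurfaces. The proof rests on an analogue of Birch's theorem for supersingular $j$-invariants.
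\end{abstract}

\maketitle

\section{INTRODUCTION}

A \textit{singular modulus} is the $j$-invariant of a complex elliptic curve with complex multiplication. These numbers are algebraic integers, and since the work of Gross and Zagier \cite{GZ} it has been known that the norms of their differences are built from small primes. Answering a question of Masser, Habegger \cite{Hab} showed that only finitely many singular moduli are units. Bilu, Habegger and K\"uhne \cite{BHK} then showed that there are none, and Li \cite{Li} did the same for the values $\Phi_N(j_1,j_2)$ of the modular polynomials.

Campagna \cite{Cam} replaced units by $S$-units. He proved that no singular modulus is an $S$-unit when $S$ consists of the primes congruent to $1$ modulo $3$; further effective results appear in \cite{Cam2}. For finite sets of primes one has the following theorem of Herrero, Menares and Rivera-Letelier.

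\begin{thm}[Main Theorem in \cite{HMR}]\label{HMR}
Let $S$ be a finite set of primes and $j_0$ a singular modulus. Then $j-j_0$ is an $S$-unit for only finitely many singular moduli $j$.
\end{thm}

In these statements the polynomials $x-j_0$ and $\Phi_N(x,y)$ define \textit{special} hypersurfaces. It is natural to ask what happens for an arbitrary non-constant polynomial $F(x_1,\dots,x_n)$. In analogy with Ih's conjecture on torsion points \cite{BIR}, one expects that the tuples of singular moduli at which $F$ is an $S$-unit are not Zariski dense. This would be an integral counterpart of Pila's Andr\'e--Oort theorem \cite{Pila}, which treats the tuples at which $F$ vanishes.

The height method of \cite{Hab} and \cite{HMR} would require strong lower bounds for $|F(j_1,\dots,j_n)|$ at infinity and at the primes of $S$. In several variables such bounds are not available in general, even for roots of unity (see \cite{DH}). In this paper we avoid them by exhibiting primes that divide the norm.

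Let $F$ have degree $d\geq 2$, with coefficients in a field. We denote by $\rho(F)$ the least $r$ such that the homogeneous part of degree $d$ of $F$ can be written, over an algebraic closure, as
\begin{equation}\label{strength}
a_1x_1^d+\dots+a_nx_n^d+G_1H_1+\dots+G_rH_r
\end{equation}
with $G_i,H_i$ forms of positive degree. Our main theorem is the following.

\begin{thm}\label{main}
For every $d\geq 2$ there is an integer $r(d)$ with the following property. Let $F\in\Z[x_1,\dots,x_n]$ have degree $d$ and $\rho(F)>r(d)$. Then there is a constant $C$, depending only on $n$ and on the leading form of $F$, such that the following holds.

Let $j_1,\dots,j_n$ be singular moduli of discriminants $D_1,\dots,D_n$ with pairwise distinct CM fields. Let $p\geq C$ be a prime which is inert in all these fields, and assume that the prime-to-$p$ part of each $|D_i|$ is at least $p^2$. Then $p$ divides the norm of $F(j_1,\dots,j_n)$.
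\end{thm}

The hypothesis on $F$ holds on a dense Zariski open set of polynomials as soon as $n\geq d(2r(d)+1)$. It does not involve the terms of lower degree, and $F$ need not vanish at any tuple of singular moduli. We obtain two consequences for $S$-units. The first confirms the expectation above when the CM fields are fixed and distinct.

\begin{cor}\label{fixed}
Let $F$ be as in Theorem \ref{main}, let $S$ be a finite set of primes and let $K_1,\dots,K_n$ be distinct imaginary quadratic fields. The tuples of singular moduli with CM fields $K_1,\dots,K_n$ at which $F$ is an $S$-unit lie on finitely many hyperplanes $x_i=\mathrm{constant}$.
\end{cor}

To let the fields vary one needs small inert primes. These are supplied by the theorem, from the recent preprint \cite{QRH}, that Dirichlet $L$-functions do not vanish for $\operatorname{Re}s>7/8$. We use that result only in Corollaries \ref{varying} and \ref{homogeneous}. Write $D_{\min}$ and $D_{\max}$ for the least and the greatest of the $|D_i|$.

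\begin{cor}\label{varying}
Let $F$ be as in Theorem \ref{main}. Consider the tuples of singular moduli with pairwise distinct CM fields and $D_{\min}\geq(\log D_{\max})^{33}$. For all but finitely many of them, the norm of $F(j_1,\dots,j_n)$ is divisible by $\gg_n D_{\min}^{1/2}/\log D_{\min}$ primes. In particular, for every finite set $S$, only finitely many of these tuples make $F$ an $S$-unit.
\end{cor}

To the best of our knowledge, these are the first results of this kind for non-special hypersurfaces in more than one variable. They do not settle the general question; the remaining cases are listed in Remark \ref{limits}.

Our starting point is an observation in \cite[Claim 3.1]{Cam}. For $p=2,3,5$ the only supersingular invariant is $0$, so supersingular reduction forces divisibility by $p$. For large $p$ we need instead that the hypersurface $F=0$ contains points modulo $p$ all of whose coordinates are supersingular. The set $\Sigma_p\subseteq\F_{p^2}$ of supersingular invariants has about $p/12$ elements. This is less than the square root of the size of the field, where the standard bounds for bilinear exponential sums are trivial. Nevertheless the following analogue of Birch's theorem \cite{Birch} holds.

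\begin{thm}\label{birch}
For all $d\geq 2$ and $A>0$ there is an integer $r(d,A)$ with the following property. Let $p$ be sufficiently large in terms of $n$, $d$ and $A$, and let $F\in\F_{p^2}[x_1,\dots,x_n]$ have degree $d$ and $\rho(F)>r(d,A)$. Then for all subsets $\Omega_1,\dots,\Omega_n$ of $\Sigma_p$
$$\Big|\,\#\{x\in \Omega_1\times\dots\times \Omega_n: F(x)=0\}-\frac{|\Omega_1|\cdots|\Omega_n|}{p^2}\,\Big|\leq p^{n-A}.$$
\end{thm}

The paper is organized as follows. Section \ref{prelim} collects notation and known results. In section \ref{curves} we use Stepanov's method to bound the number of supersingular points on a plane curve. In section \ref{proofbirch} we convert this upper bound into cancellation in exponential sums and prove Theorem \ref{birch}. Theorem \ref{main} is proved in section \ref{proofmain}. Section \ref{remarks} contains the corollaries and an explicit example. A short final section treats polynomials, in any number of variables, that vanish at some tuple of singular moduli.

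\section{PRELIMINARIES AND NOTATION}\label{prelim}

An algebraic integer is an \textit{$S$-unit} if it is non-zero and all the primes dividing its absolute norm lie in $S$. For the theory of complex multiplication we refer to \cite{Cox}. Discriminants are negative.

Let $j$ be a singular modulus of discriminant $D$, with order $\Ocal$ and CM field $K$. Then $\Gal(K(j)/K)\cong\Pic(\Ocal)$ permutes the singular moduli of discriminant $D$ simply transitively. An automorphism which is non-trivial on $K$ acts on this group, by conjugation, as inversion. Siegel's theorem and genus theory give
\begin{equation}\label{class}
|D|^{1/2-\varepsilon}\ll_\varepsilon|\Pic(\Ocal)|\ll_\varepsilon|D|^{1/2+\varepsilon},\qquad [\Pic(\Ocal):\Pic(\Ocal)^{2^n}]\ll_{n,\varepsilon}|D|^\varepsilon,
\end{equation}
where $\Pic(\Ocal)^{2^n}$ is the subgroup of $2^n$-th powers. The next lemma is well known (compare \cite{Kuhne}).

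\begin{lem}\label{galois}
Let $j_1,\dots,j_n$ be singular moduli with orders $\Ocal_i$ and pairwise distinct CM fields $K_i$. If $\sigma_i\in\Pic(\Ocal_i)^{2^n}$ for all $i$, then $(j_1^{\sigma_1},\dots,j_n^{\sigma_n})$ is a Galois conjugate of $(j_1,\dots,j_n)$.
\end{lem}

\begin{proof}
Let $G$ be the image of $\Gal(\Qbar/K_1\cdots K_n)$ in $\prod_i\Pic(\Ocal_i)$. Its first projection contains all the squares, because $K_1\cdots K_n/K_1$ has exponent at most $2$. For $i\geq2$ choose $\tau_i\in\Gal(\Qbar/\Q)$ trivial on $K_1$ and non-trivial on $K_i$. The endomorphism $g\mapsto g\cdot\tau_ig\tau_i^{-1}$ of $G$ squares or kills each coordinate. It squares the first and kills the $i$-th. Composing these endomorphisms we find $\Pic(\Ocal_1)^{2^n}\times1\times\dots\times1\subseteq G$. The other factors are treated in the same way.
\end{proof}

Throughout, $p\geq5$ is a prime and $q=p^2$. We fix a prime $\Pgotic$ of $\Qbar$ above $p$ and denote reduction modulo $\Pgotic$ by a tilde. We have $|\Sigma_p|=p/12+O(1)$, and by Deuring's theorem $\widetilde j\in\Sigma_p$ whenever $p$ does not split in the CM field of $j$.

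Let $\mu$ be the probability measure on $\Sigma_p$ giving $j(E)$ a mass proportional to $1/|\operatorname{Aut}E|$; every point has mass at least $1/p$. The space $L^2(\Sigma_p,\mu)$ has an orthonormal basis of common eigenfunctions of the Hecke operators $T_\ell$, $\ell\neq p$, which contains the constant function $1$. The other members correspond to the newforms of weight $2$ and level $p$, so their eigenvalues satisfy $|a_\ell|\leq2\sqrt\ell$.

\begin{thm}\label{weyl}
There are absolute constants $A_0,\delta_0>0$ with the following property. Let $j$ be a singular modulus with order $\Ocal$ and discriminant $D$, where $(D/p)=-1$. Let $\chi$ be a character of $\Pic(\Ocal)$ whose conductor is that of $\Ocal$, and let $\varphi$ be a non-constant member of the basis above. Then
$$\frac{1}{|\Pic(\Ocal)|}\sum_{\sigma\in\Pic(\Ocal)}\chi(\sigma)\,\varphi(\widetilde{j^\sigma})\ll p^{A_0}|D|^{-\delta_0}.$$
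\end{thm}

This is the estimate behind Michel's equidistribution theorem \cite{Michel}. By the formula of Gross and Waldspurger, in the form given in \cite[Theorem 1.2]{CST}, the squared modulus of the sum is $\ll p^{O(1)}|D|^{1/2}L(1/2,g\times\theta_\chi)$, where $g$ is the newform attached to $\varphi$. By \cite[Theorems 1.1 and 1.2]{MV}, where the dependence on $g$ is polynomial in its conductor, the $L$-value is $\ll p^{O(1)}|D|^{1/2-\eta}$ for an absolute $\eta>0$. One concludes with \eqref{class}.

We next recall two facts on subvarieties $Z\subseteq\A^N$ of \textit{bounded complexity}, meaning that $N$ and the degrees of a system of equations are bounded. By B\'ezout's theorem and induction on the dimension,
\begin{equation}\label{grid}
|Z\cap\Sigma_p^N|\ll p^{\dim Z}.
\end{equation}
If $Z$ is defined over $\F_q$ and has a rational point, there is a subvariety $Z'$ of bounded complexity with
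\begin{equation}\label{LW}
Z(\F_q)\subseteq Z',\qquad |Z(\F_q)|\gg q^{\dim Z'}.
\end{equation}
To see this, repeatedly replace each geometric component not defined over $\F_q$ by the intersection of its conjugates, and apply the Lang--Weil estimate.

Finally we need two results on tensors. Fix a non-trivial additive character $\psi$ of $\F_q$. For a $k$-linear form $T$ over $\F_q$, with $k\geq2$, let $\bias(T)$ be the average of $\psi(T)$ over all values of the arguments. The \textit{partition rank} of $T$ is the least number of terms needed to write $T$ as a sum of products of two multilinear forms in complementary non-empty sets of arguments. We identify multilinear forms with their arrays of coefficients.

\begin{thm}[Cohen and Moshkovitz \cite{CM}]\label{ranks}
If $\bias(T)\geq q^{-b}$ and $q$ is large in terms of $k$ and $b$, then the partition rank of $T$ is bounded in terms of $k$ and $b$.
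\end{thm}

\begin{thm}[Karam \cite{Karam}]\label{karam}
Let $T$ be an array indexed by $\{1,\dots,n\}^k$ with entries in a field. Assume that its restriction to $I_1\times\dots\times I_k$ has partition rank at most $b$ whenever the sets $I_a$ are pairwise disjoint. Then the entries with a repeated index can be changed so that the partition rank of $T$ is bounded in terms of $k$ and $b$ only.
\end{thm}

\section{SUPERSINGULAR POINTS ON PLANE CURVES}\label{curves}

This section provides the only special property of $\Sigma_p$ used in Theorem \ref{birch}. The proof is by Stepanov's method. It is modelled on the bounds of Garc\'ia and Voloch \cite{GV} for multiplicative subgroups and on Heath-Brown's use of a differential equation modulo $p$ in \cite{HB}.

\begin{prop}\label{stepanov}
Let $B\geq1$ and let $p$ be large in terms of $B$. Let $Z\subseteq\A^2$ be an irreducible curve over $\Fbar$ of degree at most $B$. Assume that $Z$ is not parallel to an axis and that no modular polynomial $\Phi_N$ with $N\leq B$ vanishes on $Z$. Then $|Z\cap\Sigma_p^2|\ll_Bp^{2/3}$.
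\end{prop}

We first record the classical differential equation of the Hasse invariant, in Riccati form. Set
$$R(j)=-\frac{j^2-1968j+2654208}{4j^2(j-1728)^2}.$$

\begin{lem}\label{riccati}
There is $u\in\F_p(j)$ of degree $p/12+O(1)$ such that $du/dj+u^2=R$. It has a simple pole of residue $1$ at each point of $\Sigma_p\setminus\{0,1728\}$. The equation has no other solution in any extension of $\Fbar(j)$ of degree less than $p$.
\end{lem}

\begin{proof}
Let $g=(2\pi i)^{-1}dj/d\tau$ and let $'$ denote $d/dj$. The Schwarzian equation of the $j$-function says that $u=g'/(2g)$ satisfies $u'+u^2=R$. Moreover
$$E_4=\frac{g^2}{j(j-1728)},\qquad E_6=\frac{-g^3}{j^2(j-1728)},\qquad\Delta=\frac{g^6}{j^4(j-1728)^3}.$$
These are identities in $\Z[\frac12]((1/j))$, where $g=-j+O(1)$, and we reduce them modulo $p$.

Write $E_{p-1}=\Delta^mE_4^{e_1}E_6^{e_2}s(j)$ with $m=\lfloor p/12\rfloor$ and $e_i\in\{0,1\}$. Modulo $p$ the expansion of $E_{p-1}$ is $1$, and the roots of the polynomial $s$ are simple and are the elements of $\Sigma_p\setminus\{0,1728\}$ (see \cite{KZ}). Hence, for some integers $a,b$,
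$$y:=g^{-(p-1)/2}=\pm\, s(j)\,j^{-a}(j-1728)^{-b}\in\F_p(j).$$
Since $y'/y=g'/(2g)=u$, the first two assertions follow.

If $\alpha\neq u$ is another solution, then $w=1/(\alpha-u)$ satisfies $w'=1+2uw$, that is, $(w/y^2)'=y^{-2}$. Taking the trace, we find that $y^{-2}$ is a derivative in $\Fbar(j)$. But $y^{-2}=g^{p-1}$ has leading term $j^{p-1}$, and this term does not occur in the derivative of a Laurent series.
\end{proof}

\begin{proof}[Proof of Proposition \ref{stepanov}]
Implied constants depend only on $B$. Let $\mathcal K$ be the function field of $Z$, with coordinates $x_1,x_2$. It has bounded genus, and it is separable over both $\Fbar(x_1)$ and $\Fbar(x_2)$ because $p>B$. Let $'$ denote $d/dx_1$, put $\eta=x_2''/x_2'$, and define
\begin{align*}
u_1&=u(x_1), & R_1&=R(x_1),\\
u_2&=u(x_2)\,x_2'-\eta/2, & R_2&=R(x_2)(x_2')^2-\eta'/2+\eta^2/4.
\end{align*}
Then $u_i'+u_i^2=R_i$, with $\deg u_i\asymp p$ and $\deg R_i\ll1$. The equation for $i=2$ is that of Lemma \ref{riccati} in the variable $x_2$, after a change of variable. So, for $i=1,2$, the function $u_i$ is its only solution in extensions of $\mathcal K$ of degree less than $p/B$.

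We have $R_1\neq R_2$. Indeed, over $\C$ the equality $R_1=R_2$ means that the curve is locally parametrized by $(j(\tau),j(\gamma\tau))$ for a M\"obius transformation $\gamma$. An algebraic curve of this kind is given by $\Phi_N=0$ (see \cite[Theorem 1.6]{Pila}), and $N$ is at most its degree. For fixed $B$, the assertion that $R_1=R_2$ forces some $\Phi_N$ with $N\leq B$ to vanish is a first-order statement about algebraically closed fields. It therefore holds in all large characteristics.

Let $\Ncal$ be the set of places $v$ of $\mathcal K$ such that, for $i=1,2$, the value $x_i(v)$ lies in $\Sigma_p\setminus\{0,1728\}$ and $x_i-x_i(v)$ is a uniformizer. Then $|Z\cap\Sigma_p^2|\leq|\Ncal|+O(1)$. At each $v\in\Ncal$ the $R_i$ are regular, the $u_i$ have simple poles, and $u_2/u_1$ takes the value $1$.

For a non-zero polynomial $P$ with coefficients $c_\nu\in\mathcal K$ put $h(P)=-\sum_v\min_\nu v(c_\nu)$. This height is non-negative, and it is additive by Gauss's lemma. In particular
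\begin{equation}\label{root}
h(Q)\geq\deg u_i\gg p\quad\text{if } Q\in\mathcal K[U]\setminus\{0\}\text{ and }Q(u_i)=0.
\end{equation}

\begin{claim}\label{zero}
Let $L,M\geq1$ with $LM\leq c_0p$, where $c_0>0$ is small in terms of $B$. Suppose that $P(u_1,u_2)=0$ for a non-zero $P\in\mathcal K[U,V]$ of degree at most $L$ in each variable and with $h(P)\leq M$. Then $|\Ncal|\ll M$.
\end{claim}

We first deduce the proposition. The functions $w_i=1/u_i$ vanish on $\Ncal$ and satisfy $w_i'=1-R_iw_i^2$. Extend $'$ to a derivation $\partial$ of $\mathcal K[W_1,W_2]$ by $\partial W_i=1-R_iW_i^2$. We look for a non-zero $P\in\Fbar[x_1,W_1,W_2]$, of degree at most $T$ in $x_1$ and at most $L$ in each $W_i$, such that
$$(\partial^lP)(0,0)=0\quad\text{in }\mathcal K,\qquad 0\leq l<T.$$
Each application of $\partial$ raises pole orders by $O(1)$, and only on a fixed set of $O(1)$ places. The elements $(\partial^lP)(0,0)$ therefore lie in a Riemann--Roch space of dimension $O(T)$. We have $O(T^2)$ linear conditions on more than $TL^2$ unknowns, so there is a solution with $T=\lfloor c_1L^2\rfloor$ for a small $c_1>0$. Take $L=\lfloor c_2p^{1/3}\rfloor$ with $c_2>0$ small, and put $f=P(w_1,w_2)$.

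The functions $f^{(l)}=(\partial^lP)(w_1,w_2)$, for $l<T$, vanish on $\Ncal$. Since $T<p$, the function $f$ vanishes there to order at least $T$. If $f\neq0$ we get $T|\Ncal|\leq\deg f\ll T+Lp$, so $|\Ncal|\ll p^{2/3}$. If $f=0$ we apply Claim \ref{zero} to $U^LV^LP(1/U,1/V)$ with $M=BT$, and get $|\Ncal|\ll T\ll p^{2/3}$.

It remains to prove the claim. We may assume that $P$ is irreducible and that one of its coefficients is $1$. By \eqref{root} it involves both variables. We use the following observation:
\begin{itemize}
\item[$(*)$] if $P^*\neq0$ has degree at most $L+1$ in each variable, has height $O(M)$ and vanishes at $(u_1,u_2)$, then $P$ divides $P^*$.
\end{itemize}
Otherwise the resultant of $P$ and $P^*$ with respect to $V$ would be a non-zero polynomial of height $O(LM)$ vanishing at $u_1$, contrary to \eqref{root}.

Extend $'$ to a derivation $\Dcal$ of $\mathcal K[U,V]$ by $\Dcal U=R_1-U^2$ and $\Dcal V=R_2-V^2$. By $(*)$, $P$ divides $\Dcal P$. Hence $Q(U)=P(U,u_2)$ divides $\Dcal Q$. By \eqref{root}, applied to the leading coefficient of $P$ in $U$, we have $\deg Q=\deg_UP$. Write $Q=c\prod_l(U-\alpha_l)^{m_l}$ with distinct $\alpha_l$. Then
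$$\frac{\Dcal Q}{Q}=\frac{c'}{c}+\sum_lm_l\,\frac{R_1-U^2-\alpha_l'}{U-\alpha_l}$$
is a polynomial. As $\deg Q\leq L<p/B$, each $\alpha_l$ solves $\alpha'+\alpha^2=R_1$ and so equals $u_1$. If $\deg_UP\geq2$, then $\partial P/\partial U$ vanishes at $(u_1,u_2)$, which contradicts $(*)$. Thus $\deg_UP=1$, and in the same way $\deg_VP=1$.

The coefficients of $P$ have degree at most $M$. Remove from $\Ncal$ the $O(M)$ zeros and poles of the non-zero coefficients, and suppose that more than $M$ places remain. At these places $u_1u_2$ has a double pole, so the coefficient of $UV$ is zero. Hence $u_2=\beta u_1+\gamma$, with $\beta,\gamma$ of degree at most $M$. The function $\beta$ takes the value $1$ at all the remaining places, so $\beta=1$. Subtracting the two Riccati equations gives
$$\gamma'+\gamma^2+2\gamma u_1=R_2-R_1\neq0.$$
Therefore $\gamma\neq0$ and $\deg u_1\ll M$, which is false if $c_0$ is small. This proves the claim and the proposition.
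\end{proof}

\section{PROOF OF THEOREM \ref{birch}}\label{proofbirch}

In this section implied constants may depend on $n$ and $d$, and $p$ is large. The exponents will not depend on $n$. Put $\nu(x)=(x,x^2,\dots,x^d)$ and $s=(d+1)^2$. Consider the random vector
$$X=\sum_{i=1}^s\big(\nu(x_i)-\nu(x_i')\big)\in\F_q^d,$$
where the $x_i$ and $x_i'$ are independent and uniform in $\Sigma_p$. For $m\leq n$ let $\mathbf X\in\F_q^{dm}$ consist of $m$ independent copies $X_1,\dots,X_m$ of $X$.

\begin{lem}\label{spread}
\begin{enumerate}
\item If $\pi:\F_q^{dm}\to\F_q^e$ is linear and surjective, then $\Prob(\pi\mathbf X=c)\ll p^{-e-e/(3d)}$ for every $c$.
\item If $Z\subseteq\A^{dm}$ is defined over $\F_q$ and has bounded complexity, then $\Prob(\mathbf X\in Z)\ll(|Z(\F_q)|/q^{dm})^{1/2}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose first that $m=1$ and $1\leq e\leq d$. The components $f_1,\dots,f_e$ of $\mathbf f=\pi\circ\nu$ are linearly independent polynomials without constant term. Since $p>d$ their derivatives are also independent, so $J(x_1,\dots,x_e)=\det(f_a'(x_b))$ is a non-zero polynomial. Put $B=d^d$. Call a tuple in $\Sigma_p^{e+1}$ \textit{good} if $J$ is non-zero on each of its subtuples of length $e$, and $\Phi_N(x_1,x_2)\neq0$ for all $N\leq B$. By \eqref{grid} a random tuple is good with probability $1-O(1/p)$.

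At a good point the variety $\mathbf f(x_1)+\dots+\mathbf f(x_{e+1})=c$ is a smooth curve on which every coordinate is non-constant. This variety has at most $B$ components, each of degree at most $B$. A component through a good point projects to the $(x_1,x_2)$-plane with fibres of size at most $B$, and Proposition \ref{stepanov} applies to the closure of its image. Hence the variety contains $O(p^{2/3})$ good tuples, uniformly in $c$.

Now select $e+1$ disjoint tuples of length $e+1$ among the variables $x_1,\dots,x_s$ defining $X$. The probability that none is good is $O(p^{-e-1})$. Conditioning on all the other variables, the probability that a given one is good and $\pi X=c$ is $O(p^{2/3-e-1})$. Thus
$$\Prob(\pi X=c)\ll p^{-e-1/3}\leq p^{-e-e/(3d)}.$$

For general $m$ write $\pi\mathbf X=\sum_i\pi_iX_i$. Let $V_i$ be the sum of the images of $\pi_1,\dots,\pi_i$, and put $e_i=\dim V_i/V_{i-1}$. Given $X_{i+1},\dots,X_m$, the equation $\pi\mathbf X=c$ determines $\pi_iX_i$ modulo $V_{i-1}$. This event has probability $O(p^{-e_i-e_i/(3d)})$. Multiplying over $i$ gives the result, since $\sum_ie_i=e$.

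(2) By Newton's identities the map $(x_1,\dots,x_d)\mapsto\nu(x_1)+\dots+\nu(x_d)$ is finite. In each $X_i$ condition on all the variables except $x_1,\dots,x_d$. With $Z'$ as in \eqref{LW}, the remaining $dm$ variables must lie on a variety of bounded complexity and of dimension at most $\dim Z'$. By \eqref{grid} this has probability $O(p^{\dim Z'-dm})$, and \eqref{LW} concludes the proof.
\end{proof}

Part (1) says that $\mathbf X$ is spread out beyond the square-root barrier. Passing to iterated sums in order to cross this barrier is an idea of Bourgain \cite{Bourgain}.

\begin{lem}\label{multi}
Let $T$ be a $k$-linear form on $\F_q^{dm_1}\times\dots\times\F_q^{dm_k}$, where $k\geq2$ and $\sum_am_a\leq n$. Let $\mathbf X_a\in\F_q^{dm_a}$ be independent random vectors as above. Then
$$|\E\,\psi(T(\mathbf X_1,\dots,\mathbf X_k))|\ll\bias(T)^{1/(6d)}.$$
\end{lem}

\begin{proof}
Fix $\mathbf X_3,\dots,\mathbf X_k$ and let $e$ be the rank of the resulting bilinear form. It can be written as $\langle\pi_1\mathbf X_1,\pi_2\mathbf X_2\rangle$ with $\pi_1,\pi_2$ surjective onto $\F_q^e$. Let $\mu_i$ be the law of $\pi_i\mathbf X_i$. By the Cauchy--Schwarz inequality, Parseval's identity and Lemma \ref{spread}(1), the average over $\mathbf X_1,\mathbf X_2$ has modulus at most
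$$q^{e/2}\|\mu_1\|_2\|\mu_2\|_2\leq p^e(\|\mu_1\|_\infty\|\mu_2\|_\infty)^{1/2}\ll q^{-e/(6d)}.$$

Let $\theta_e$ be the proportion, among all values in $\F_q$ of the last $k-2$ arguments, of those for which the rank is at most $e$. Since $\bias(T)$ is the average of $q^{-\mathrm{rank}}$, we have $\theta_eq^{-e}\leq\bias(T)$. By Lemma \ref{spread}(2) the rank is at most $e$ with probability $O(\theta_e^{1/2})$. The expectation is therefore
$$\ll\sum_{e\leq dn}\theta_e^{1/2}q^{-e/(6d)}\leq\sum_{e\leq dn}(\theta_eq^{-e})^{1/(6d)}\ll\bias(T)^{1/(6d)}.\qedhere$$
\end{proof}

We now pass from multilinear forms to arbitrary polynomials. We follow the strategy used by Gowers and Karam \cite{GK} for variables restricted to subsets of a fixed prime field. The \textit{width} of a polynomial is the largest number of distinct variables occurring in one of its monomials.

\begin{proof}[Proof of Theorem \ref{birch}]
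The theorem is a consequence of the following

\begin{claim}\label{inverse}
For $1\leq k\leq d$ and $A>0$ there is an integer $r_k(d,A)$ with the following property. Let $p$ be large in terms of $n,d,A$. Let $F\in\F_q[x_1,\dots,x_n]$ have degree at most $d$ and width at most $k$. Suppose that there are functions $\alpha_i:\Sigma_p\to\C$ with $|\alpha_i|\leq1$ such that
$$\big|\E_{x\in\Sigma_p^n}\,\alpha_1(x_1)\cdots\alpha_n(x_n)\,\psi(F(x))\big|\geq p^{-A}.$$
Then the homogeneous part of degree $d$ of $F$ has the form \eqref{strength} with $r\leq r_k(d,A)$.
\end{claim}

Indeed, put $r(d,A)=r_d(d,A)$. The number of zeros of $F$ in $\prod_i\Omega_i$ is
$$\frac1q\sum_{a\in\F_q}\ \sum_{x\in \Omega_1\times\dots\times \Omega_n}\psi(aF(x)).$$
The term $a=0$ is the main term. For $a\neq0$ we have $\rho(aF)=\rho(F)$. The claim, with $\alpha_i$ the indicator function of $\Omega_i$, then bounds the inner sum by $p^{-A}|\Sigma_p|^n\leq p^{n-A}$.

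We prove the claim by induction on $k$. For $k=1$ we take $r_1=0$. Let $k\geq2$. For $\lambda\in\{1,\dots,d\}^k$ and distinct indices $i_1,\dots,i_k$, let $T_\lambda(i_1,\dots,i_k)$ be the coefficient of $x_{i_1}^{\lambda_1}\cdots x_{i_k}^{\lambda_k}$ in $F$. Set $T_\lambda=0$ when an index is repeated. Only those $\lambda$ with $|\lambda|:=\sum_a\lambda_a\leq d$ contribute.

\textbf{Step 1: disjoint sets of variables.} Let $I_1,\dots,I_k$ be pairwise disjoint non-empty sets of indices, with corresponding tuples of variables $\mathbf x_1,\dots,\mathbf x_k$. Fix the other variables in such a way that the average still has modulus at least $p^{-A}$. A monomial of $F$ involving every $\mathbf x_a$ contains exactly one variable from each, and no other variable. The sum of these monomials is thus $T(\nu(\mathbf x_1),\dots,\nu(\mathbf x_k))$, where $\nu$ is applied to each entry and $T$ is a $k$-linear form. The array of $T$ contains each restriction $T_\lambda|_{I_1\times\dots\times I_k}$ as a subarray.

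Every other monomial, and every $\alpha_i$, is independent of at least one $\mathbf x_a$. Applying the Cauchy--Schwarz inequality once for each $a$ removes them and gives
$$p^{-2^kA}\leq\E\,\psi\big(T(\nu(\mathbf x_1)-\nu(\mathbf x_1'),\dots,\nu(\mathbf x_k)-\nu(\mathbf x_k'))\big).$$
When all the arguments of $T$ but the $a$-th are fixed, the average over $\mathbf x_a,\mathbf x_a'$ is non-negative. Its $s$-th power is the average with $\mathbf X_a$ as $a$-th argument. Using Jensen's inequality for each $a$ in turn, and then Lemma \ref{multi}, we get
$$p^{-(2s)^kA}\leq\E\,\psi(T(\mathbf X_1,\dots,\mathbf X_k))\ll\bias(T)^{1/(6d)}.$$
For large $p$ it follows that $\bias(T)\geq q^{-3d(2s)^kA-1}$. By Theorem \ref{ranks} the partition rank of $T$, and hence that of each $T_\lambda|_{I_1\times\dots\times I_k}$, is bounded in terms of $d$ and $A$ only.

\textbf{Step 2: lowering the width.} The sum of the monomials of width $k$ in $F$ is
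$$\frac1{k!}\sum_{|\lambda|\leq d}\ \sum_{i_1,\dots,i_k}T_\lambda(i_1,\dots,i_k)\,x_{i_1}^{\lambda_1}\cdots x_{i_k}^{\lambda_k}.$$
By Theorem \ref{karam} we may give each $T_\lambda$ bounded partition rank by changing entries with a repeated index. This alters the sum only by monomials of width less than $k$ and degree at most $d$. We obtain
$$F=F_1+G_1H_1+\dots+G_tH_t$$
with $t$ bounded in terms of $d$ and $A$. Here $F_1,G_l,H_l$ are defined over $\F_q$ and have width less than $k$. Moreover $\deg F_1\leq d$, and $G_l,H_l$ are forms of positive degree with $\deg G_l+\deg H_l\leq d$.

Now use the identity $\psi(GH)=q^{-1}\sum_{a,b\in\F_q}\psi(aG+bH-ab)$ for each product. It shows that, for some $a_l,b_l\in\F_q$, the polynomial
$$F_2=F_1+\sum_{l=1}^t(a_lG_l+b_lH_l)$$
satisfies the hypothesis of the claim with $A+2t$ in place of $A$. It has width at most $k-1$, and its homogeneous part of degree $d$ differs from that of $F$ by at most $t$ products. The induction hypothesis concludes the proof.
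\end{proof}

\section{PROOF OF THEOREM \ref{main}}\label{proofmain}

Fix $n$. For a singular modulus $j$ with order $\Ocal$, and a prime $p$ inert in its CM field, put
$$\Omega(j)=\{\widetilde{j^\sigma}:\sigma\in\Pic(\Ocal)^{2^n}\}\subseteq\Sigma_p.$$

\begin{prop}\label{large}
Let $D'$ be the prime-to-$p$ part of the discriminant of $j$.
\begin{enumerate}
\item There are an absolute constant $\delta>0$ and a constant $c_n>0$ such that $\Omega(j)=\Sigma_p$ whenever $p\leq c_n|D'|^\delta$.
\item If $p^2\leq|D'|$, then $|\Omega(j)|\gg_{n,\varepsilon}p^{1-\varepsilon}$ for every $\varepsilon>0$.
\end{enumerate}
\end{prop}

\begin{proof}
Write the discriminant as $p^{2k}D'$ and let $\Ocal'$ be the order of discriminant $D'$. Extending lattices from $\Ocal$ to $\Ocal'$ attaches to $j$ a singular modulus $j'$ of discriminant $D'$, compatibly with the surjection $\Pic(\Ocal)\to\Pic(\Ocal')$. The two curves are linked by an isogeny of degree $p^k$, whose reduction is purely inseparable. Thus $\Omega(j')$ is the image of $\Omega(j)$ under a power of Frobenius, which permutes $\Sigma_p$. We may therefore assume that $j$ has discriminant $D=D'$ prime to $p$. Let $K$ be its CM field, $f$ its conductor and $\Gamma=\Pic(\Ocal)^{2^n}$.

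(1) We first extend Theorem \ref{weyl} to a character $\chi$ of $\Pic(\Ocal)$ of any conductor $c\mid f$. Let $j_m$ be the invariant of the lattice $\Z+m\Ocal_K$. For $m$ prime to $p$ put
$$w(m)=\int_{\Gal(\Qbar/K)}\chi(\sigma)\,\varphi(\widetilde{j_m^\sigma})\,d\sigma,$$
where the Haar measure has mass $1$. Then $w(m)=0$ unless $c\mid m$.

Let $c\mid m$ and let $\ell\neq p$ be prime. If $\ell\mid m$, the invariants $\ell$-isogenous to $j_m$ are $j_{m/\ell}$ and $\ell$ conjugates of $j_{m\ell}$ over $K(j_m)$. Hence
$$a_\ell\, w(m)=w(m/\ell)+\ell\, w(m\ell).$$
If $\ell\nmid m$, they are at most two conjugates of $j_m$ together with at least $\ell-1$ conjugates of $j_{m\ell}$ over $K(j_m)$, counted with multiplicity. Hence
$$(\ell-1)|w(m\ell)|\leq(2\sqrt\ell+2)|w(m)|.$$
Suppose that $\ell\nmid m/c$ and put $b_k=\ell^{k/2}w(m\ell^k)$. The two relations give $|b_1|\leq7|b_0|$, and $b_{k+1}=a_\ell\ell^{-1/2}b_k-b_{k-1}$ for $k\geq1$. As $a_\ell$ is real and $|a_\ell|\leq2\sqrt\ell$, it follows that $|b_k|\leq8k|b_0|$ for $k\geq1$. Treating the primes dividing $f/c$ one at a time, and applying Theorem \ref{weyl} to $w(c)$, we obtain
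$$|w(f)|\ll(f/c)^{-2/5}|w(c)|\ll p^{A_0}|D|^{-\delta_1},\qquad\delta_1=\min(\delta_0,1/5).$$

Recall that $j$ is conjugate to $j_f$ over $K$. We sum over the characters trivial on $\Gamma$, whose number is bounded by \eqref{class}. This shows that the average of $\varphi(\widetilde{j^\sigma})$ over $\sigma\in\Gamma$ is $O_n(p^{A_0}|D|^{-\delta_1/2})$. Now expand the indicator function of a point $a\in\Sigma_p$ in the orthonormal basis. The proportion of $\sigma\in\Gamma$ with $\widetilde{j^\sigma}=a$ is then
$$\mu(a)+O_n(p^{A_0+1}|D|^{-\delta_1/2}).$$
Since $\mu(a)\geq1/p$, this is positive in the stated range, with $\delta=\delta_1/(2A_0+4)$.

(2) By (1) we may assume that $p>c_n|D|^\delta$. We use the following form of Linnik's basic lemma (see \cite{EMV} for the classical case). We include a proof because we need uniformity in $p$.

\begin{claim}\label{linnik}
The number $N$ of ordered pairs of singular moduli of discriminant $D$ that are congruent modulo $\Pgotic$ satisfies $N\ll_\varepsilon|D|^\varepsilon(|D|/p+|D|^{1/2})$.
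\end{claim}

Assume the claim. Since $p^2\leq|D|$, the Cauchy--Schwarz inequality and \eqref{class} give $|\Omega(j)|\geq|\Gamma|^2/N\gg p|D|^{-\varepsilon}$ for every $\varepsilon>0$. This proves (2), because $|D|\ll_np^{1/\delta}$.

To prove the claim, reduce a CM curve together with the endomorphism $\sqrt D$, normalized by its action on the tangent space. We get a supersingular curve $E$ and an element $v\in\End(E)$ with $v^2=D$. As $(D/p)=-1$, the pair $(E,v)$ determines the singular modulus, by the uniqueness of the CM lift (see \cite[Proposition 2.7]{GZ}). A congruent pair is therefore determined by a triple $(E,v,w)$ with $v^2=w^2=D$. At most $2|\Pic(\Ocal)|$ pairs have $w=\pm v$.

In the other cases $v$ and $w$ do not commute, and $t=vw+wv$ is an integer with $|t|<2|D|$. The ring $\Lambda_t=\Z[v,w]$, with its two generators, depends up to isomorphism only on $t$. It is an order of reduced discriminant $4D^2-t^2$ in $\End(E)\otimes\Q$, so $t\equiv\pm2D\bmod p$. Each triple determines a maximal order containing $\Lambda_t$. A maximal order is the endomorphism ring of at most two curves and has boundedly many automorphisms, so it arises from $O(1)$ triples.

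We count these maximal orders locally. There is only one at $p$, and only one at each prime not dividing $4D^2-t^2$. At any other prime $\ell$ they are the vertices of the Bruhat--Tits tree within some distance $r$ of a path of some length $k$. Their intersection is $\Z_\ell+\ell^r\mathcal E$, where $\mathcal E$ is an Eichler order of level $\ell^k$ (see \cite{Tu} and \cite{AC}). There are at most $3(k+1)\ell^r$ such vertices, and $\ell^k$ divides $4D^2-t^2$. Moreover $2v=v-\bar v$ and $2w$ lie in $\ell^r\mathcal E$, so $\ell^{2r}$ divides $4D$ and $4t$.

Hence $\Lambda_t$ lies in $O(|D|^\varepsilon g)$ maximal orders, where $g$ is the largest integer with $g^2\mid\gcd(4D,4t)$. Summing over $t$, and noting that $p\nmid g$, we find
$$N\ll|D|^{1/2+\varepsilon}+|D|^\varepsilon\sum_{g^2\mid4D}g\Big(\frac{|D|}{pg^2}+1\Big)\ll|D|^{2\varepsilon}\Big(\frac{|D|}{p}+|D|^{1/2}\Big).\qedhere$$
\end{proof}

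\begin{proof}[Proof of Theorem \ref{main}]
Put $r(d)=r(d,3)$, with the notation of Theorem \ref{birch}. For each choice of degrees, writing the leading form of $F$ as in \eqref{strength} with $r=r(d)$ is a system of polynomial equations over $\Z$. These systems have no solution over $\Qbar$. By the Nullstellensatz they have none over $\Fbar$ once $p$ is large in terms of the leading form. So Theorem \ref{birch} applies to $F$ modulo $p$, with $A=3$.

Let $\Omega_i=\Omega(j_i)$. Proposition \ref{large}(2), with $\varepsilon=1/(2n)$, gives
$$p^{-2}|\Omega_1|\cdots|\Omega_n|\gg_np^{n-5/2}.$$
For $p\geq C$ this exceeds $p^{n-3}$, so $F$ has a zero in $\Omega_1\times\dots\times \Omega_n$. By Lemma \ref{galois} this zero is the reduction of a Galois conjugate of $(j_1,\dots,j_n)$. Hence $\Pgotic$ divides a conjugate of $F(j_1,\dots,j_n)$, and $p$ divides its norm.
\end{proof}

\section{SOME REMARKS ON $S$-UNITS}\label{remarks}

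We begin with the two corollaries stated in the introduction.

\begin{proof}[Proof of Corollary \ref{fixed}]
A prime congruent to $-1$ modulo the discriminants of $K_1,\dots,K_n$ is inert in all these fields. Choose $n+1$ such primes, outside $S$ and greater than $C$, and let $p_0$ be the largest. For each $i$, at most one of them has $p$-part greater than $|D_i|^{1/2}$ in $|D_i|$. So for one of these primes $p$, the prime-to-$p$ part of every $|D_i|$ is at least $|D_i|^{1/2}$. If $D_{\min}\geq p_0^4$, then $p$ divides the norm by Theorem \ref{main}. Hence, if $F(j_1,\dots,j_n)$ is an $S$-unit, one of the $j_i$ has bounded discriminant.
\end{proof}

Note that this proof also applies to any infinite set $S$ which omits those $n+1$ primes.

\begin{proof}[Proof of Corollary \ref{varying}]
By \cite{QRH} no Dirichlet $L$-function has a zero with $\operatorname{Re}s>7/8$. For a character $\chi$ modulo $m$, the explicit formula then gives
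$$\sum_{p\leq x}\chi(p)\log p=\epsilon_\chi x+O(x^{7/8}\log^2(mx)),$$
where $\epsilon_\chi=1$ if $\chi$ is principal and $\epsilon_\chi=0$ otherwise. Expand the product $2^{-n}\prod_i(1-(D_i/p))$. A product of an odd number of the characters $(D_i/\cdot)$ is odd, so all the principal terms come with a positive sign. Therefore
\begin{equation}\label{inert}
\sum_{\substack{p\leq x\\(D_i/p)=-1\text{ for all }i}}\log p\ \geq\ 2^{-n}x+O_n\big(x^{7/8}\log^2(xD_{\max})\big).
\end{equation}
Take $x=D_{\min}^{1/2}$. Since $\log D_{\max}\leq D_{\min}^{1/33}$, the error term is $O_n(xD_{\min}^{-1/528})$. For large $D_{\min}$ we obtain $\gg_nx/\log x$ primes to which Theorem \ref{main} applies. If $D_{\min}$ is bounded then so is $D_{\max}$, which leaves finitely many tuples.
\end{proof}

\begin{remark}
The forms \eqref{strength} depend on at most $(2r+1)\binom{n+d-2}{d-1}$ parameters. For $n\geq d(2r+1)$ this is less than $\binom{n+d-1}{d}$, so the generic polynomial of degree $d$ has $\rho(F)>r$.

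For a concrete family take the leading form $\sum_{i=1}^mx_i^ay_i^b$ with $a,b\geq1$. After subtracting any diagonal form, the common zeros of its partial derivatives have codimension at least $m$. For a sum of $r$ products the codimension is at most $2r$. Hence $\rho\geq m/2$.
\end{remark}

We have made no attempt to compute $r(d)$. For bilinear forms a direct argument gives a small number of variables.

\begin{prop}\label{explicit}
Let $G,H$ be integer polynomials in $25$ variables, of any degree. The conclusions of Theorem \ref{main} and of its corollaries hold for
$$F=x_1y_1+\dots+x_{25}y_{25}+G(x)+H(y),$$
with an absolute constant $C$.
\end{prop}

\begin{proof}
Apply Proposition \ref{stepanov} to the lines $x_1-x_2=t$ with $t\neq0$. It shows that the equation $a_1-a_2=a_3-a_4$ has $O(p^{8/3})$ solutions in $\Sigma_p$. Let $m=25$ and $a\in\F_q^\times$, and let $\alpha,\beta$ be functions on $\Sigma_p^m$ of modulus at most $1$. By H\"older's inequality and orthogonality,
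$$\Big|\sum_{x,y}\alpha(x)\beta(y)\psi(a\,x\cdot y)\Big|^4\leq p^{3m}\sum_{x\in\F_q^m}\Big|\sum_y\beta(y)\psi(a\,x\cdot y)\Big|^4\ll p^{3m+2m+8m/3}.$$
The factors $\psi(aG)$ and $\psi(aH)$, and the indicator functions of the $\Omega_i$, can be absorbed into $\alpha$ and $\beta$. So the count in Theorem \ref{birch} holds with error $O(p^{50-25/12})$. Since $25/12>2$, the proof of Theorem \ref{main} goes through with a smaller $\varepsilon$.
\end{proof}

\begin{remark}\label{limits}
Some hypothesis on the tuple is necessary, since the polynomial $1+\sum_i(x_i-y_i)z_i$ has large $\rho$ and equals $1$ when $x=y$. We do not expect our hypotheses to be the right ones, however. Three cases of the question in the introduction are not covered by our arguments.
\begin{itemize}
\item Polynomials that are linear or have small $\rho$, in particular those in few variables, apart from the ones treated in section \ref{special}. For linear polynomials our method would need cancellation in $\sum_{j\in\Sigma_p}\psi(aj)$, which we cannot prove.
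\item Tuples with a repeated CM field, for which Lemma \ref{galois} fails.
\item Tuples with varying fields and $D_{\min}<(\log D_{\max})^{33}$, for which we cannot guarantee a small inert prime.
\end{itemize}
\end{remark}

\section{THE CASE OF A HYPERSURFACE WITH A SPECIAL POINT}\label{special}

If $F$ vanishes at a tuple of singular moduli, supersingular zeros come for free. No condition on the degree, on $\rho$ or on the number of variables is then needed.

\begin{thm}\label{point}
Let $F\in\Z[x_1,\dots,x_n]$ vanish at a tuple of singular moduli $(a_1,\dots,a_n)$. Let $j_1,\dots,j_n$ be singular moduli with pairwise distinct CM fields. Let $p\geq5$ be inert in the CM fields of all the $a_i$ and $j_i$. Assume that $p\leq c_n|D_i'|^\delta$ for all $i$, where $D_i'$ is the prime-to-$p$ part of the discriminant of $j_i$ and $c_n,\delta$ are as in Proposition \ref{large}. Then $p$ divides the norm of $F(j_1,\dots,j_n)$.
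\end{thm}

\begin{proof}
Each $\widetilde{a_i}$ lies in $\Sigma_p$, which equals $\Omega(j_i)$ by Proposition \ref{large}(1). By Lemma \ref{galois}, some conjugate of $(j_1,\dots,j_n)$ is congruent to $(a_1,\dots,a_n)$ modulo $\Pgotic$.
\end{proof}

Since $0$ is a singular modulus, the theorem applies to every polynomial without constant term, for instance to $x_1+x_2$ and to all diagonal forms.

\begin{cor}\label{homogeneous}
There is an absolute constant $\kappa$ with the following property. Let $F$ be as in Theorem \ref{point} and let $S$ be a finite set of primes. Among the tuples of singular moduli with pairwise distinct CM fields and $D_{\min}\geq(\log D_{\max})^\kappa$, only finitely many make $F$ an $S$-unit.
\end{cor}

\begin{proof}
Take $\kappa=17/\delta$. The proof of \eqref{inert} does not use that the fields are distinct, so we may apply it to the discriminants of the $a_i$ and the $j_i$ together, with $x=c_nD_{\min}^\delta$. For large $D_{\min}$ it provides a prime outside $S$ that satisfies the hypotheses of Theorem \ref{point}. As before, only finitely many of the tuples have bounded $D_{\min}$.
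\end{proof}

\end{document}
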